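\documentclass[nofootinbib,prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A Sharp Coupling Threshold for Warm Inflation\\ and a Peccei--Quinn Model that Obeys the de Sitter Swampland Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly a bath must couple to the inflaton for warm inflation to obey the de Sitter conjecture, and we construct a non-minimally coupled Peccei--Quinn (PQ) model that does so. Suppose that $U'/U\ge c$ in Planck units, that the bath has $p\ge w\rho$, and that its force on the inflaton is at most $\kappa\rho\,U'/U$. Without assuming slow roll, equilibrium or a dissipation law, we prove that $\epsilon=-\dot H/H^2$ can stay below any level smaller than $\min\{c^2/2,\,3(1+w)/[2(1+\kappa)]\}$ only for an explicitly bounded number of e-folds. This threshold is optimal. For $c=1$, the usual Yukawa, portal and gauge-kinetic couplings of the PQ field allow less than one e-fold with $\epsilon\le0.05$. The PQ-invariant coupling $|\Phi|^2G\tilde G$ to a hidden gauge field passes the threshold, and we solve the resulting strongly dissipative slow-roll dynamics in closed form. On an explicit curve in parameter space the spectral index does not depend on the form of the uncertain growth function, and $U'/U>\sqrt{2/3}$ holds automatically. Benchmarks with non-minimal coupling $2/3\le\xi\le1$ give $n_s=0.964$--$0.972$, slopes $1.4$--$2.7$ and field values near or below $M_p$. Their temperature lies below the effective decay constant, and their sphaleron bias lies below the temperature. The price is a tiny quartic coupling and a large topological coefficient.
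\end{abstract}

\maketitle

\section{Introduction}

Inflation explains why the universe is flat and homogeneous, and it supplies the seeds of structure \cite{inflation}. Cold inflation needs a potential that is flat in Planck units. In warm inflation the inflaton also loses energy to a bath, and the extra friction permits steeper potentials \cite{Berera}. The difficulty is to produce that friction. Yokoyama and Linde showed, in several models, that the adiabatic conditions behind the friction term leave less than one e-fold \cite{YL}. Ghoshal and Strumia recently bounded the relaxational heating in the warm little inflaton and found it insufficient \cite{GSohm}.

Sphaleron friction avoids large thermal corrections to the potential \cite{BGK}, but has problems of its own. A standard axion potential cannot support strong dissipation \cite{Zell}. The quartic solutions within the Standard Model \cite{BDZ} have dissipation ratios $Q\lesssim15$. Their temperature is $50$--$90$ times the decay constant, their sphaleron bias is $10^2$--$10^3$ times the temperature, and their potential breaks the Peccei--Quinn (PQ) symmetry \cite{GS}.

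The PQ mechanism \cite{PQ} offers another inflaton, the radial part of the symmetry-breaking field, coupled non-minimally to gravity \cite{FHM}. Yuennan, Channuie and Momeni studied its warm version with three postulated dissipation laws \cite{YCM}. They reported agreement with Planck and with the refined de Sitter conjecture \cite{dS}, which requires
\be
\frac{|\nabla U|}{U}\ge \frac{c_2}{M_p}\qquad\text{or}\qquad\frac{\min\nabla_i\nabla_jU}{U}\le-\frac{c_3}{M_p^2},
\label{conj}
\ee
with $c_2$ and $c_3$ of order one. Their test follows Ref.~\cite{BKR} and shows that the entropy of the bath hardly changes $c_2$. It does not show that the potential obeys Eq.~(\ref{conj}). We will see that both inequalities fail on the plateau where their predictions are derived.

In this paper we obtain two results. The first is an optimal bound on the expansion rate of any warm model with a steep potential, in terms of the strength of its coupling to the bath. It excludes the usual couplings of the PQ field. The closest earlier bounds are the late-time bounds for exponential potentials of Ref.~\cite{STT}, and the limit of about one e-fold for a steep potential supported by heavy states in Ref.~\cite{CMR}. Ours allows any potential and any bath subject to three inequalities, and it holds on finite intervals.

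The second result is a PQ model that obeys Eq.~(\ref{conj}) and fits the data, with friction derived from an interaction. Strongly dissipative models with a red tilt are known, including ones that obey the swampland conjectures. Those with sphaleron-type friction have used a hybrid sector \cite{BGK} or a specially shaped runaway potential \cite{DR}. We keep the PQ potential and its symmetry, and the non-minimal coupling sets the tilt.

Section~\ref{S2} collects the background equations. Section~\ref{S3} treats three kinds of coupling: (a) masses, (b) kinetic terms and (c) a topological term. Section~\ref{S4} compares case (c) with the data. Section~\ref{S5} proves the bound and applies the conjecture to all three cases. We conclude in Sec.~\ref{S6}. We set $M_p=1$ unless units are shown.

\section{Cold \& Warm Non-minimal Coupling Scenario}\label{S2}

\subsection{Review of Peccei--Quinn inflation}

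The Jordan-frame action is that of Ref.~\cite{YCM},
\be
S=\int d^4x\sqrt{-g}\left[-\frac{1+2\xi|\Phi|^2}{2}R+|\partial\Phi|^2-\frac{\lambda}{6}\Big(|\Phi|^2-\frac{f^2}{2}\Big)^2\right]+S_{\rm bath},
\ee
with $\xi>0$. We write $\Phi=\phi e^{i\theta}/\sqrt2$, take $\phi\gg f$, and define
\be
x=\xi\phi^2,\qquad s=\frac{x}{1+x},\qquad b=1+6\xi,\qquad \chi=\frac{\phi}{\sqrt{1+x}} .
\ee
Multiplying the metric by $\Omega^2=1+x$ gives the Einstein frame. There the axion has kinetic term $\chi^2(\partial\theta)^2/2$. The potential and the canonical radial field $\sigma$ are given by
\be
U=\frac{\lambda\chi^4}{24}=\frac{\lambda s^2}{24\xi^2},\qquad \frac{d\sigma}{d\phi}=\frac{\sqrt{1+bx}}{1+x},
\ee
so that
\be
\sigma=\sqrt{\frac b\xi}\,\operatorname{arsinh}\sqrt{bx}-\sqrt6\,\operatorname{artanh}\sqrt{\frac{6\xi x}{1+bx}} .
\label{sigma}
\ee
A prime will denote $d/d\sigma$. The slope and curvature of the potential are
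\begin{align}
\ell\equiv\frac{U'}{U}&=\frac{4}{1+x}\,\frac{\phi'}{\phi}=4\sqrt{\frac{\xi}{x(1+bx)}},\label{ell}\\
\eta\equiv\frac{U''}{U}&=\ell^2\left[1-\frac{(1+x)(1+2bx)}{4(1+bx)}\right].\label{eta}
\end{align}

\subsection{Dynamics in the presence of a bath}

Let the bath have energy density $\rho$ and pressure $p$, and let it exert a force $J$ on $\sigma$. Its vacuum energy is counted in $U$. In a flat expanding universe, energy conservation gives
\be
3H^2=\tfrac12\dot\sigma^2+U+\rho,\qquad
\ddot\sigma+3H\dot\sigma+U'=J,\qquad
\dot\rho+3H(\rho+p)=-J\dot\sigma .
\label{exact}
\ee
We write $dN=H\,dt$ and $\epsilon=-\dot H/H^2$.

The usual warm model is the special case $J=-\Gamma\dot\sigma$, $\rho=3p=C_rT^4$, with $Q=\Gamma/3H$. For $Q\gg1$ its slow-roll equations are
\be
3H^2=U,\qquad \Gamma\dot\sigma=-U',\qquad 4H\rho=\Gamma\dot\sigma^2 .
\label{SR}
\ee
The solution is an attractor when $\Gamma\propto T^n$ with $|n|<4$ and the slow-roll conditions hold \cite{MX}. Since $4H\rho=-\dot U=6\epsilon H^3$, we have
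\be
\rho=\tfrac32\,\epsilon H^2,\qquad Q=\frac{\ell^2}{2\epsilon}.
\label{rhoQ}
\ee

At leading order in slow roll, the thermal curvature spectrum is $H^3T/\dot\sigma^2$ times a function of $Q$ and $n$ \cite{GM,MG}. Using $\dot\sigma^2=4\rho/3Q$, we write it as
\be
P_\zeta=\frac{\mathcal G(Q)}{C_r}\Big(\frac HT\Big)^3,\qquad \nu\equiv\frac{d\ln\mathcal G}{d\ln Q}.
\label{P}
\ee
The function $\mathcal G$ contains the growing mode, and published evaluations of it differ. For $n=3$ we use Eqs.~(47) and (52) of Mirbabayi and Gruzinov \cite{MG}, whose fit extends to $3Q=1000$. For $Q\gtrsim100$ they reduce to
\be
\mathcal G(Q)\simeq\frac{3.7\times10^{-8}}{4\pi^2}\,(3Q)^8,\qquad \nu\simeq8 .
\label{fit}
\ee

\section{Non-minimally Coupled Peccei--Quinn Warm Inflation}\label{S3}

We measure the strength of a coupling by a number $K$ such that
\be
|J|\le K\rho\,\frac{\phi'}{\phi}.
\label{K}
\ee
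If the bath has several components, the largest of their values of $K$ serves for the sum. When also $p\ge w\rho$, the last equation in (\ref{exact}) gives
\be
\frac{d\ln\rho}{dN}\le-3(1+w)+K\left|\frac{d\ln\phi}{dN}\right| .
\label{budget}
\ee
A steady bath and a slowly moving field therefore need a large $K$. In particular, every solution of Eq.~(\ref{SR}) has $|J\dot\sigma|=4H\rho$ and $|d\ln\phi/dN|=(1+x)\epsilon/2$. It needs
\be
K\ge\frac{8}{(1+x)\,\epsilon},
\label{Kneed}
\ee
whatever the form of $\Gamma$. This applies to all three laws of Ref.~\cite{YCM}.

\subsection{Field-dependent masses}

Consider particles with Einstein-frame masses $m_i(\sigma)$, energies $E_i=(\mathbf q^2+m_i^2)^{1/2}$ and arbitrary isotropic distributions $n_i(\mathbf q)\ge0$. They obey Boltzmann equations with any collision terms that conserve energy. We neglect curvature corrections to the masses, as is appropriate for $T\gg H$.

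Multiply each equation by $E_i$, integrate over momentum and sum over species. The collision terms cancel, and we recover the last equation in (\ref{exact}) with
\be
\rho=\sum_i\int\!\frac{d^3q}{(2\pi)^3}\,n_iE_i,\qquad
J=-\sum_i\int\!\frac{d^3q}{(2\pi)^3}\,n_i\,\frac{m_i^2}{E_i}\,\frac{m_i'}{m_i}.
\ee
This $J$ contains both the thermal correction to the potential and the friction. Since $m_i^2/E_i\le E_i$, we have $|J|\le\rho\max_i|m_i'/m_i|$.

Suppose that the Jordan-frame mass-squared matrix is $M_0^2+\phi^2Y$, with both matrices positive semidefinite. This covers heavy PQ quarks, Majorana neutrinos, scalars with positive portal couplings, and constant masses. By the Hellmann--Feynman formula, each Jordan-frame mass has $0\le d\ln m/d\ln\phi\le1$. Dividing the mass by $\Omega$ subtracts $s\in[0,1)$ from this derivative. Hence
\be
K=1,\qquad p\ge0 .
\label{caseA}
\ee
The result is independent of the size of the couplings, the number of species and the distance from equilibrium. It does not cover masses that cross zero at finite $\phi$, or production of particles from the vacuum.

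\subsection{Field-dependent kinetic terms}

Next consider classical fields with
\be
\mathcal L=-\tfrac14Z(\phi)\,G^a_{\mu\nu}G^{a\mu\nu}+\tfrac12\chi^2(\partial\theta)^2 ,\qquad Z>0 .
\ee
The second term counts any motion of the axion as part of the bath. With spatial averages understood and physical gradients,
\begin{align}
\rho&=\tfrac12Z(\mathbf E^2+\mathbf B^2)+\tfrac12\chi^2\big(\dot\theta^2+|\nabla\theta|^2\big),\\
J&=\tfrac12Z'(\mathbf E^2-\mathbf B^2)+\chi\chi'\big(\dot\theta^2-|\nabla\theta|^2\big).
\end{align}
Thus $|J|\le\rho\max\{|Z'/Z|,\,2\chi'/\chi\}$, and $d\ln\chi/d\ln\phi\le1$.

For $Z=1+\phi^2/\Lambda_Z^2$ we have $|d\ln Z/d\ln\phi|<2$, however small $\Lambda_Z$ is. A perturbative logarithmic threshold correction obeys the same bound. Gradient energy has the lowest pressure, so
\be
K=2,\qquad p\ge-\rho/3 .
\label{caseB}
\ee

In cases (a) and (b) the field multiplies a positive contribution to the energy. A stronger coupling then raises $\rho$ together with $J$, and $K$ stays bounded. By Eq.~(\ref{budget}), a steady bath would force $\ln\phi$ to change by at least one unit in every e-fold.

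\subsection{A topological coupling}

A topological term contributes nothing to the energy, so it escapes this argument. We add a hidden $SU(N_c)$ gauge field without light fermions and with coupling $\alpha$. Its lowest-dimension PQ-invariant topological interaction with $\Phi$ is
\be
\mathcal L\supset-\frac{\alpha}{8\pi}\,\vartheta\,G^a_{\mu\nu}\tilde G^{a\mu\nu},\qquad \vartheta=\frac{|\Phi|^2}{\Lambda^2}=\frac{x}{2\xi\Lambda^2}.
\label{portal}
\ee
Here $|G\tilde G|\le4\rho$ gives $K=\alpha\vartheta/\pi$, which can be large. The term does not involve the axion. It is also Weyl invariant, so it has the same form in both frames. (Ref.~\cite{frame} discusses the frame dependence of dissipation more generally.)

We use the standard linear response to a changing $\vartheta$ \cite{sph,BGK},
\be
\Gamma=\gamma T^3\vartheta'^2,\qquad \gamma=\frac{\Gamma_{\rm sph}}{2T^4}\simeq\frac{(N_c\alpha)^5}{2},
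\label{Gamma}
\ee
and treat $\gamma$ as constant. A constant reduction of the friction, for example by helicity screening \cite{BHM}, only rescales $\gamma$.

Equations (\ref{SR}) can now be solved for every $x$ and $\xi$. Since $H\propto s$, we have
\be
\frac{d\ln x}{dN}=-h,\qquad h\equiv(1+x)\,\epsilon,\qquad \dot\vartheta=-Hh\vartheta .
\label{h}
\ee
The energy balance $4HC_rT^4=\gamma T^3\dot\vartheta^2$ gives $T=\gamma Hh^2\vartheta^2/4C_r$. Inserting this in $C_rT^4=3\epsilon H^2/2$ yields
\be
\epsilon=\epsilon_1\,x^{-10/7}(1+x)^{-6/7},\qquad
\epsilon_1^7=\frac{2^{18}\,3^3\,C_r^3\,\xi^{10}\Lambda^{16}}{\gamma^4\lambda}.
\label{eps}
\ee
As $x$ falls, $\epsilon$ rises monotonically and reaches one at some $x_e$. Inflation therefore ends by itself, through the growth of the radiation density.

The number of e-folds from $x$ to $x_e$ is $\mathcal N(x)-\mathcal N(x_e)$, where
\be
\mathcal N(x)=\frac1{\epsilon_1}\int_0^xy^{3/7}(1+y)^{-1/7}dy=\frac{7F(s)}{10\,h},
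\label{N}
\ee
and
\be
F(s)={}_2F_1\big(\tfrac17,1;\tfrac{17}7;s\big)=1+\frac{s}{17}+\frac{s^2}{51}+\dots
\ee
We used Euler's integral and Pfaff's transformation. For $x_e\ll1$ we have $\mathcal N(x_e)\simeq0.7$.

Equations (\ref{ell}), (\ref{rhoQ}) and (\ref{eps}) give $Q\propto x^{3/7}(1+x)^{6/7}/(1+bx)$. Hence
\be
D\equiv\frac{d\ln Q}{d\ln x}=\frac{3+6s}{7}-\tau,\qquad \tau\equiv\frac{bx}{1+bx}.
\label{D}
\ee
Also $(H/T)^3\propto H^{3/2}\epsilon^{-3/4}$, whose logarithmic derivative with respect to $x$ is $6(3-s)/7$. Differentiating Eq.~(\ref{P}) with the help of Eq.~(\ref{h}), we find
\be
1-n_s=hB,\qquad B=\tfrac67(3-s)+\nu D,\qquad h=\frac{7F(s)}{10\,\mathcal N}.
\label{ns}
\ee
For constant $\nu$, a second derivative gives the running,
\be
\frac{dn_s}{d\ln k}=-h^2\left[\frac{10-s}{7}B+\frac67(1-\nu)s(1-s)+\nu\tau(1-\tau)\right].
\label{run}
\ee

The non-minimal coupling is essential. As $\xi\to0$ at fixed $\phi$, Eq.~(\ref{ns}) becomes $1-n_s=(1.8+0.3\nu)/\mathcal N$. This gives $n_s\simeq0.91$ for $\nu=8$ and $\mathcal N=45$, far too red. A nonzero $\xi$ adds the negative term $-\tau$ to $D$, and can cancel $D$ altogether.

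\emph{The stationary curve.} The growth function drops out of the tilt when $Q$ is constant, as noted for monomial models in Ref.~\cite{BPP}. In our model it is enough that $D=0$ at the pivot scale, which we mark by a star. Solving Eq.~(\ref{D}) gives
\be
\xi=\frac{(1+x_*)(3+2x_*)}{12\,x_*(2-x_*)},\qquad 0<x_*<2 .
\label{curve}
\ee
On this curve $1+bx_*=7(1+x_*)/[2(2-x_*)]$. Equations (\ref{ns}) and (\ref{ell}) then become
\be
\boxed{\;n_s=1-\frac{3(3-s_*)F(s_*)}{5\,\mathcal N_*},\qquad
\ell_*^2=\frac{8(3+2x_*)}{21\,x_*^2}>\frac23\;}
\label{main}
\ee
These relations hold for any differentiable $\mathcal G$. The coefficient of $1/\mathcal N_*$ falls only from $1.80$ to $1.47$ along the whole curve. The same condition that removes the main uncertainty from the tilt thus forces the potential to be steep.

\section{Confrontation with CMB Data}\label{S4}

Planck gives $n_s=0.9649\pm0.0042$ and $A_s\simeq2.1\times10^{-9}$ \cite{Planck}. Adding ACT, lensing and baryon acoustic oscillations gives $n_s=0.9743\pm0.0034$ \cite{ACT}. The combination of Planck, ACT, SPT and DESI gives $0.9728\pm0.0027$ \cite{SPT}. The tensor-to-scalar ratio obeys $r<0.036$ \cite{BK}.

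\subsection{Normalization and benchmarks}

We take $C_r=70$, as in Ref.~\cite{YCM}, for a bath that contains both the hidden sector and the Standard Model. We take $\gamma=1.2\times10^{-3}$, corresponding to $N_c=3$ and $\alpha=0.1$. Setting $P_\zeta=A_s$ in Eqs.~(\ref{P}) and (\ref{fit}) gives
\be
T_*/H_*=0.185\,(3Q_*)^{8/3}.
\label{TH}
\ee

We assume that entropy is conserved after inflation. Let $T_0$ be the present temperature, $k_*=0.05\,{\rm Mpc}^{-1}$ and $g_*=30C_r/\pi^2$. The number of e-folds after the pivot exits is then
\be
N_*=\ln\left[\frac{T_0}{k_*}\Big(\frac{3.91}{g_*}\Big)^{1/3}\frac{H_*}{T_e}\right]=60.5-\ln\frac{T_e}{H_*},
\qquad \frac{T_e}{T_*}=\epsilon_*^{-1/4}\Big(\frac{s_e}{s_*}\Big)^{1/2}.
\label{Nstar}
\ee
For given $(\xi,x_*)$ these relations fix $\mathcal N_*$. Equation (\ref{rhoQ}) then fixes $H_*$ and hence $\lambda$, and Eq.~(\ref{eps}) fixes $\Lambda$.

For example, take $\xi=2/3$ and $x_*=1/2$, which lie on the curve (\ref{curve}). Then $F=1.022$, $\epsilon_*=0.477/\mathcal N_*$ and $Q_*=6.39\,\mathcal N_*$. Equations (\ref{TH}) and (\ref{Nstar}) are solved by $\mathcal N_*=45.0$, with $x_e=0.026$ and $T_e=0.86\,T_*$. This gives $n_s=1-1.636/45.0=0.9637$.

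Table~\ref{tab} lists this point and two others, obtained by the same substitutions. Points I and II lie on the stationary curve and agree with Planck within $1\sigma$. Point III has a larger $\xi$, so that $D=-4/63$. It agrees within $1\sigma$ with both of the newer combinations. Raising $\xi$ by one half spans these values, so the tilt needs no fine tuning.

\begin{table}[h]
\caption{Benchmarks for the coupling (\ref{portal}). Field-dependent quantities are evaluated at the pivot, and $r=2H^2/\pi^2A_s$ is the vacuum tensor contribution.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & I & II & III\\ \hline
$(\xi,\,x_*)$ & $(2/3,\,1/2)$ & $(5/6,\,1)$ & $(1,\,1/2)$\\
$N_*$ & 44.3 & 46.4 & 44.0\\
$Q$ & 288 & 124 & 333\\
$n_s$ & 0.9637 & 0.9670 & 0.9715\\
$dn_s/d\ln k$ & $-9\times10^{-4}$ & $-6\times10^{-4}$ & $-6\times10^{-4}$\\
$r$ & $9\times10^{-25}$ & $5\times10^{-21}$ & $2\times10^{-25}$\\
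$M_pU'/U$ & 2.47 & 1.38 & 2.67\\
$\sigma/M_p$ & 0.98 & 1.33 & 0.85\\
$T/H$ & $1.2\times10^{7}$ & $1.3\times10^{6}$ & $1.8\times10^{7}$\\
$T$ [GeV] & $3\times10^{9}$ & $2\times10^{10}$ & $2\times10^{9}$\\
$\lambda$ & $3\times10^{-30}$ & $1\times10^{-26}$ & $1\times10^{-30}$\\
$\Lambda$ [GeV] & $1.4\times10^{14}$ & $3\times10^{14}$ & $1.1\times10^{14}$\\
$T/f_\vartheta$ & 0.24 & 0.48 & 0.21\\
$\mu/T$ & 0.14 & 0.42 & 0.11\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Validity of the approximations}

Define the effective decay constant $f_\vartheta=1/\vartheta'$ and the sphaleron bias $\mu=|\dot\vartheta|$. Equation (\ref{Gamma}) and the energy balance give the relations used in Ref.~\cite{GS} to test sphaleron models,
\be
\Big(\frac{T}{f_\vartheta}\Big)^2=\frac{3Q}{\gamma}\frac HT,\qquad
\Big(\frac\mu T\Big)^2=\frac{4C_r}{\gamma}\frac HT .
\label{ratios}
\ee
Both ratios are below one at all three points. They decrease afterwards, because
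\be
\frac HT\propto x^{6/7}(1+x)^{-2/7},\qquad Q\,\frac HT\propto\frac{x^{9/7}(1+x)^{4/7}}{1+bx}
\ee
both increase with $x$. The plasma also responds much faster than the expansion, since $H/\alpha^2T<10^{-4}$. Finally, $Q$ stays above $100$ until the end of inflation.

The normalization of $\mathcal G$ affects $n_s$ only logarithmically. Lowering it by $10^3$ raises $N_*$ by about $2.3$ and $n_s$ by about $0.002$. It also multiplies $T/f_\vartheta$ and $\mu/T$ by about three, which leaves them below one at points I and III. Changing $\nu$ from $8$ to $9$ leaves I and II unaffected and raises $n_s$ at III by $0.001$.

The running of $\alpha$ lowers the temperature exponent $n$ of the friction, to about $2.1$ for $\alpha=0.1$. For general $n$, the steps leading to Eq.~(\ref{eps}) give
\be
\epsilon\propto x^{-a_1}(1+x)^{-a_2},\qquad a_1=\frac{4+2n}{4+n},\qquad a_2=\frac{12-2n}{4+n}.
\ee
Wherever $Q$ is stationary, the tilt is then
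\be
1-n_s=\frac{3\,[2+a_1+(a_1+a_2)x]}{4a_1(1+x)\,\mathcal N}\;{}_2F_1(1-a_2,1;1+a_1;s).
\ee
For $n=2$ and $x_*=1/2$, the stationary point moves from $\xi=2/3$ to $\xi=1$. The coefficient of $1/\mathcal N$ moves only from $1.64$ to $1.66$. The tilt is therefore stable, whereas the entries of Table~\ref{tab} that depend on the amplitude are specific to $n=3$. We have not computed corrections of second order in slow roll. A small correction to $n_s$ can be absorbed by a small shift of $\xi$.

\section{Warm Inflation and the de Sitter Swampland Conjecture}\label{S5}

\subsection{The conjecture for the PQ potential}

The angular eigenvalue of the Hessian is $U'\chi'/\chi=\ell^2U/4>0$. Only the radial eigenvalue can therefore satisfy the second inequality in Eq.~(\ref{conj}). From Eqs.~(\ref{ell}) and (\ref{eta}), using $\xi/b<1/6$ and $(1+2bx)/(1+bx)<2$, we find
\be
\ell<\frac{\sqrt{8/3}}{x},\qquad -\eta<\frac{x}{2}\,\ell^2<\sqrt{\tfrac23}\;\ell .
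\ee
Whichever inequality in Eq.~(\ref{conj}) holds, it follows that
\be
\ell\ge c\equiv\min\Big\{c_2,\sqrt{\tfrac32}\,c_3\Big\},\qquad x<\frac{\sqrt{8/3}}{c}.
\label{window}
\ee
The regime $x\gg1$ assumed in Ref.~\cite{YCM} is thus excluded for every $\xi$ and every $\Gamma$. The observable part of inflation must occur on the steep part of the potential. We now find the coupling that this requires.

\subsection{A sharp threshold}

The following statement applies to any canonical scalar with $U>0$, and not only to the PQ field.

\emph{Theorem.} Let $c>0$, $\kappa\ge0$ and $-1<w<1$. Consider a solution of Eq.~(\ref{exact}) with $H>0$, on an interval of $\Delta N$ e-folds where
\be
\ell\ge c,\qquad \rho\ge0,\quad p\ge w\rho,\qquad |J|\le\kappa\,\ell\rho .
\label{hyp}
\ee
Suppose that throughout the interval
\be
\epsilon\le\epsilon_0<\epsilon_c\equiv\min\left\{\frac{c^2}{2},\ \frac{3(1+w)}{2(1+\kappa)}\right\}.
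\label{threshold}
\ee
Put $v_0=\sqrt{2\epsilon_0}$, $z_0=2\epsilon_0/(1+w)$ and $\delta=3-(1+\kappa)z_0$, so that $v_0<c$ and $\delta>0$. Then
\be
\Delta N\le\frac{v_0}{c\,\delta}+\frac{1}{(3-\epsilon_0)(c-v_0)}\left[v_0+\frac{{\rm e}\,c\,(3-\delta)}{(1+w)\,\delta}\right],
\label{bound}
\ee
where ${\rm e}=2.718\ldots$ The threshold is optimal: there are solutions obeying Eq.~(\ref{hyp}) that have $\epsilon=\epsilon_c$ for all time.

\emph{Proof.} Define $v=-\dot\sigma/H$, $u=U/H^2$ and $z=\rho/H^2$. Equations (\ref{exact}) give
\be
u+z+\frac{v^2}{2}=3,\qquad \epsilon\ge\frac{v^2}{2}+\frac{1+w}{2}z,\qquad
\frac{dv}{dN}=\ell u-\frac{J}{H^2}-(3-\epsilon)v .
\ee
The second relation implies $|v|\le v_0$. Because $w<1$, it also implies $z+v^2/2\le z_0$. Therefore $3-z_0\le u\le3$ and $u-\kappa z\ge\delta>0$. Using Eq.~(\ref{hyp}), we obtain
\be
\frac{dv}{dN}\ge c\,(u-\kappa z)-(3-\epsilon)v .
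\label{vineq}
\ee
We use this inequality in three steps.

(i) \emph{The field turns downhill.} Whenever $v\le0$, Eq.~(\ref{vineq}) gives $dv/dN\ge c\delta>0$. Thus $v$ can be negative only on an initial segment, of length at most $v_0/(c\delta)$. If this segment is the whole interval, we are done. Otherwise let $N_1$ be its endpoint, or the start of the interval if the segment is empty. Then $v\ge0$ for $N\ge N_1$.

(ii) \emph{The bath decays.} For $v\ge0$ we have
\be
\frac{d\rho}{dN}\le\big[-3(1+w)+\kappa\ell v\big]\rho,\qquad \frac{d\ln U}{dN}=-\ell v .
\ee
Hence $\rho U^\kappa$ falls at least as fast as ${\rm e}^{-3(1+w)N}$. Meanwhile $H^{-2(1+\kappa)}$ grows at a rate no larger than $2(1+\kappa)\epsilon_0=(1+w)(3-\delta)$. Their product is $zu^\kappa$, which must therefore fall at least as fast as ${\rm e}^{-(1+w)\delta N}$.

Since $z_0/3<1/(1+\kappa)$, the factor $u^\kappa$ can change by at most $(1-z_0/3)^{-\kappa}\le{\rm e}$. It follows that
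\be
z\le{\rm e}\,z_0\,{\rm e}^{-(1+w)\delta(N-N_1)},\qquad
(1+\kappa)\int_{N_1}z\,dN\le\frac{{\rm e}\,(3-\delta)}{(1+w)\,\delta}.
\label{zint}
\ee

(iii) \emph{The field accelerates.} We have $u+z=3-v^2/2\ge3-\epsilon$. Equation (\ref{vineq}) then gives
\be
\frac{dv}{dN}\ge(3-\epsilon_0)(c-v_0)-c\,(1+\kappa)z .
\ee
Integrate from $N_1$ to the end of the interval. The left side contributes at most $v_0$, and Eq.~(\ref{zint}) bounds the last term. Adding the length of the initial segment gives Eq.~(\ref{bound}).

For optimality take $U\propto{\rm e}^{c\sigma}$. If $\epsilon_c=c^2/2$, the cold power-law solution with $\rho=0$ and $v=c$ has $\epsilon=\epsilon_c$. Otherwise take $p=w\rho$ and $J=\kappa c\rho$, with the constant values
\be
v=\frac{2\epsilon_c}{c},\qquad z=\frac{2\epsilon_c-v^2}{1+w}>0,\qquad u=3-z-\frac{v^2}{2}>0 .
\ee
Then $U$, $\rho$ and $H^2$ all scale as ${\rm e}^{-2\epsilon_cN}$, and $c(u-\kappa z)=(3-\epsilon_c)v$. All of Eqs.~(\ref{exact}) are satisfied. This is the scaling solution of coupled quintessence \cite{Amendola}. For $w=1/3$ and $\kappa>0$ it is a warm solution with positive $\Gamma$. $\square$

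For an uncoupled bath with $w\ge0$, the threshold for inflationary values of $\epsilon$ is the familiar $c^2/2$. Friction can lower it, but a lasting phase with $\epsilon\le\epsilon_0<c^2/2$ requires
\be
\kappa\ge\frac{3(1+w)}{2\epsilon_0}-1 .
\ee
For radiation and $\epsilon_0=0.01$ this is $\kappa\ge199$.

\subsection{Application to the three couplings}

By Eqs.~(\ref{ell}), (\ref{K}) and (\ref{window}), a PQ model that obeys the conjecture satisfies the hypotheses of the theorem with
\be
\kappa=\frac K4\Big(1+\frac{\sqrt{8/3}}{c}\Big).
\ee

Any mixture of cases (a) and (b) has $K=2$ and $w=-1/3$. For $c=1$ we may take $\kappa=1.32$, so that $\epsilon_c=0.43$. With $\epsilon_0=0.05$ we have $v_0=0.316$ and $\delta=2.65$, and Eq.~(\ref{bound}) gives
\be
\Delta N<0.6 .
\ee
For $c=1/2$ the same calculation gives $\Delta N<1.6$. These limits hold for every $\xi$, every $\lambda$, all coupling strengths and all initial conditions. Such couplings cannot reconcile slow-roll PQ inflation with the conjecture.

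In case (c), the benchmarks have $\vartheta_*\sim10^7$--$10^8$, so $K=\alpha\vartheta/\pi$ is far above the requirement (\ref{Kneed}). The slope $\ell$ grows as the field descends. The first inequality in Eq.~(\ref{conj}) therefore holds from the pivot to the end of inflation with $c_2=\ell_*$. Points I and III give $c_2>2.4$, and their entire trajectory after the pivot lies within one Planck unit of the origin, in line with the distance conjecture \cite{OV}. The parameter controlling the entropy correction to $c_2$ in Ref.~\cite{BKR} is $\epsilon H/3\pi T<10^{-9}$ at the pivot.

The conjecture holds on the field range that inflation uses. The plateau at larger $\sigma$ still violates it and must lie outside the domain of the effective theory.

\section{Conclusion}\label{S6}

We have shown that a bath can lower the sustainable value of $\epsilon$ on a steep potential to the threshold (\ref{threshold}) and no further. Below the threshold, the duration obeys the explicit bound (\ref{bound}). This result is exact for the homogeneous equations. It rules out the usual mass and kinetic couplings as a way to make warm PQ inflation obey the de Sitter conjecture.

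A topological coupling of the radial mode succeeds. It preserves the PQ symmetry and gives a strongly dissipative solution in closed form. On the stationary curve, Eq.~(\ref{main}) gives a red tilt without knowledge of the growth function, together with a slope above $\sqrt{2/3}$. The benchmarks match the Planck and ACT values of $n_s$ with $\xi\sim1$, and they satisfy $T<f_\vartheta$ and $\mu<T$. These predictions hold at leading order in slow roll and $1/Q$, and they assume the standard sphaleron response.

The model has costs. The quartic coupling is $10^{-30}$--$10^{-26}$, so the other couplings of $\Phi$ must be small enough not to destabilize it. The angle $\vartheta$ winds through $10^7$--$10^8$ radians, and we assume that higher powers of $|\Phi|^2$ in it are negligible. We have not supplied an ultraviolet completion with these properties. Nor have we specified the interaction that links the hidden sector to the Standard Model, or followed the relic abundances of the axion and the radial mode. A detection of primordial tensor modes in the CMB would exclude the benchmarks. Their most promising positive signal is the bispectrum of sphaleron heating computed in Ref.~\cite{MG}, which we have not compared with the data here.

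\end{document}
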